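\documentclass{amsart}

\usepackage{amssymb}
\usepackage{enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{claim}{Claim}[theorem]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{observation}[theorem]{Observation}
\newtheorem{corollary}[theorem]{Corollary}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{problem}[theorem]{Problem}
\newtheorem{context}[theorem]{Context}

\newcommand{\conc}{{}^\frown\!}
\newcommand{\vtl}{\vartriangleleft}
\newcommand{\suc}{{\rm succ}}
\newcommand{\stem}{{\rm stem}}
\newcommand{\cf}{{\rm cf}}
\newcommand{\cl}{{\rm cl}}
\newcommand{\RO}{{\rm RO}}
\newcommand{\Prk}{{\rm Pr}}
\newcommand{\Col}{{\rm Col}}
\newcommand{\Add}{{\rm Add}}
\newcommand{\pkl}{P_\kappa(\lambda)}
\newcommand{\bv}[1]{[\![#1]\!]}
\newcommand{\bbB}{{\mathbb B}}
\newcommand{\bbP}{{\mathbb P}}
\newcommand{\cA}{{\mathcal A}}
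\newcommand{\cI}{{\mathcal I}}
\newcommand{\cY}{{\mathcal Y}}
\newcommand{\bV}{{\bf V}}
\newcommand{\st}{{\bf st}}
\newcommand{\forces}{\Vdash}

\begin{document}

\title{The small forcings hiding in supercompact Prikry forcing}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
For a regular $\lambda=2^{<\lambda}$ we determine which forcing notions of
size at most $\lambda$ are projections of the $\lambda$--supercompact Prikry
forcing. They are the same for all normal measures, and they are projections
of every $\lambda$--strongly compact Prikry forcing. This answers, for such
$\lambda$, a question of Benhamou, Thei and Weltsch. We also answer two
questions of Benhamou and Goldberg.
\end{abstract}

\maketitle

\section{Introduction}
The intermediate models of the classical Prikry extension are well
understood. Gitik, Kanovei and Koepke \cite{GKK} showed that each nontrivial
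one is again a Prikry extension by the same normal measure, so there is no
room for, say, a Cohen subset of $\kappa$. One would like to have a
description of the subforcings also for the supercompact version of this
forcing, introduced by Magidor \cite{Ma77}. Let us first fix the objects
involved.

\begin{definition}
\label{prikry}
Let $\kappa$ be a regular uncountable cardinal and $\lambda>\kappa$.
\begin{enumerate}
\item A {\em measure on $\pkl$\/} is a fine $\kappa$--complete ultrafilter
on $\pkl=\{x\subseteq\lambda:|x|<\kappa\}$. It is {\em normal\/} if it is
closed under diagonal intersections.
\item For $x,y\in\pkl$, let $x\prec y$ mean that $x\subseteq y$ and
$|x|<|y\cap\kappa|$. For a measure $U$ on $\pkl$ the forcing notion $\Prk(U)$
is defined as follows.

\noindent{\bf A condition} is a tree $T$ of finite $\prec$--increasing
sequences with a node $\stem(T)$ which is comparable with all nodes of $T$,
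and such that $\suc_T(t)\in U$ for every $t\in T$ extending $\stem(T)$.

\noindent{\bf The order} is inclusion, smaller trees being stronger.
\item The measure $U$ {\em absorbs\/} a forcing notion $\bbP$, or $\bbP$ is
{\em a projection of\/} $\Prk(U)$, if the Boolean completion $\RO(\bbP)$
embeds completely into $\RO(\Prk(U))$.
\end{enumerate}
One calls $\Prk(U)$ a {\em $\lambda$--strongly compact Prikry forcing}, and
a {\em $\lambda$--supercompact Prikry forcing\/} if $U$ is normal.
\end{definition}

A measure on a large enough set takes care of all distributive forcings.

\begin{theorem}
[Folklore; cf.~Gitik {\cite{Gi20}} and {\cite[Theorem 1.1]{BG}}]
\label{folk}
If $U$ is a measure on $P_\kappa(2^\lambda)$, then $\Prk(U)$ adds a generic
filter for every $\kappa$--distributive forcing notion of size at most
$\lambda$.
\end{theorem}

Here the dense sets are listed in length $2^\lambda$, and each term $x$ of
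the Prikry sequence is told to meet those whose indices belong to $x$. The
difficulty begins when the forcing has size $\lambda$ and the measure lives
on $\pkl$, for then we run out of indices. If $\kappa$ is
$2^\lambda$--strongly compact, one can still tailor a measure on $\pkl$ to a
given distributive forcing. This was done by Benhamou, Thei and Weltsch
\cite{BTW}, who went on to characterize the forcing notions of size at most
$\lambda$ for which {\em some\/} measure works. (For measures on $\kappa$
see Benhamou, Gitik and Hayut \cite{BGH}.) A tailored measure need not be
normal, and the following was left open.

\begin{problem}
[Benhamou, Thei and Weltsch {\cite[Questions 6.4, 6.5]{BTW}}]
\label{problem}
\
\begin{enumerate}
\item Which forcing notions of size at most $\lambda$ are projections of the
$\lambda$--supercompact Prikry forcing? Are the Cohen forcing and the Levy
collapse among them?
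\item Which forcing notions are projections of every $\lambda$--strongly
compact Prikry forcing?
\end{enumerate}
\end{problem}

The strongest results on (1) so far are the following.

\begin{theorem}
[Benhamou and Goldberg {\cite{BG}}]
\label{BGthm}
Let $\lambda>\kappa$ be regular and let $U$ be a normal measure on $\pkl$.
\begin{enumerate}
\item Suppose that $\lambda$ is not the successor of a cardinal of cofinality
below $\kappa$, and that $\diamondsuit$ holds on
$\{\delta<\lambda:\cf(\delta)\geq\kappa\}$. Then $\Prk(U)$ adds a generic
filter for every $({<}\kappa)$--strategically closed forcing notion of size at
most $\lambda$.
\item If $\lambda=\kappa^+$, then some $\kappa$--distributive forcing notion
of size at most $\lambda$ is not a projection of $\Prk(U)$.
\end{enumerate}
\end{theorem}

They also showed that for $\lambda=\kappa^{+\omega+1}$ it is independent
whether $\Add(\lambda,1)$ is a projection. For $\lambda=\kappa^+$ they asked
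whether normality is needed in \ref{BGthm}(1) (\cite[Question 3.4]{BG}), and
whether its conclusion can fail for $\Add(\kappa^+,1)$ in a model of GCH
without the diamond (\cite[Question 3.6]{BG}).

Thus the class in \ref{problem}(1) had neither a description nor a reason to
be independent of the measure. We show that it is determined by a game played
on the forcing itself. A filter on a complete Boolean algebra is {\em
$\lambda$--indecomposable\/} if every maximal antichain has a subset of size
less than $\lambda$ whose sum is in the filter. A forcing notion is {\em
tame\/} if its maximal antichains can be met, in a game of length $\omega$, by
playing $\kappa$--complete $\lambda$--indecomposable filters; see Definition
\ref{game}. No measure is mentioned in this definition.

\begin{theorem}
\label{main}
Assume that $\lambda>\kappa$ is regular, $2^{<\lambda}=\lambda$ and $\kappa$
is $\lambda$--supercompact. For a forcing notion $\bbP$ of size at most
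$\lambda$ the following are equivalent.
\begin{enumerate}
\item[(a)] Some normal measure on $\pkl$ absorbs $\bbP$.
\item[(b)] Every measure on $\pkl$ absorbs $\bbP$.
\item[(c)] $\bbP$ is tame.
\end{enumerate}
If $\bbP$ is $\kappa$--distributive, they are also equivalent to
\begin{enumerate}
\item[(d)] every condition belongs to a $\kappa$--complete
$\lambda$--indecomposable filter on $\RO(\bbP)$.
\end{enumerate}
\end{theorem}

Under GCH this settles Problem \ref{problem}(1) at every regular $\lambda$,
and also \ref{problem}(2) for forcing notions of size at most $\lambda$. As a
consequence, normality can be dropped from Theorem \ref{BGthm}(1) and the
diamond can be weakened to $2^{<\lambda}=\lambda$ (Theorem \ref{closed}),
which answers both questions from \cite{BG}. We do not obtain a
classification for singular $\lambda$, but we do settle the case of the Levy
collapse whenever $\cf(\lambda)\geq\kappa$. Under GCH, a normal measure on
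$\pkl$ then absorbs $\Col(\kappa,\lambda)$ exactly when $\lambda$ is regular
and is not the successor of a cardinal of cofinality below $\kappa$. The
negative half of this statement needs no cardinal arithmetic (Theorem
\ref{nocol}).
\medskip

\noindent{\bf Notation and Terminology.}\qquad Since we work in Boolean
algebras, {\em a stronger condition is the smaller one}.
\begin{enumerate}
\item {\bf Throughout, $\kappa<\lambda$ are cardinals, $\kappa$ is regular
and uncountable, and there is a measure on $\pkl$.}
\item For sequences $s,t$ we write $s\trianglelefteq t$ if $s$ is an initial
segment of $t$, and $s\vtl t$ if it is a proper one. For $T\in\Prk(U)$ and
$t\in T$ we put
\[\suc_T(t)=\{x:t\conc x\in T\},\qquad
T_t=\{s\in T:s\trianglelefteq t\mbox{ or }t\trianglelefteq s\},\]
and $T^\uparrow=\{t\in T:\stem(T)\trianglelefteq t\}$.
\item Conditions of $\bbP$ are identified with their images in $\RO(\bbP)$.
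Boolean sums and products are denoted by $\sum$ and $\prod$, and
$\bv{\varphi}$ is the Boolean value of $\varphi$ in $\RO(\bbP)$. A {\em
$\lambda$--name\/} is a $\bbP$--name forced to denote an ordinal below
$\lambda$. Such names are called $\sigma,\tau$, and other names carry dots.
\item All filters are proper. A filter on a complete Boolean algebra is {\em
$\kappa$--complete\/} if it is closed under Boolean products of fewer than
$\kappa$ members. A forcing notion is {\em $\kappa$--distributive\/} if
intersections of fewer than $\kappa$ open dense sets are dense.
\end{enumerate}

\section{Preliminaries}

\subsection{Measures and Prikry trees}
We will use two well known theorems.

\begin{theorem}
[Solovay {\cite{So74}}]
\label{solovay}
\
\begin{enumerate}
\item $\nu^{<\kappa}=\nu$ for every regular cardinal
$\nu\in[\kappa,\lambda]$.
\item If $\lambda$ is regular and $U$ is a normal measure on $\pkl$, then the
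function $x\mapsto\sup(x)$ is one-to-one on some set from $U$.
\end{enumerate}
\end{theorem}

\begin{theorem}
[See Gitik {\cite{Gi10}} and {\cite[Section 2.3]{BG}}]
\label{facts}
Let $U$ be a measure on $\pkl$ and let $T\in\Prk(U)$.
\begin{enumerate}
\item The intersection of fewer than $\kappa$ conditions with a common stem
is a condition with that stem.
\item Every statement of the forcing language is decided by some condition
$T'\subseteq T$ with the same stem as $T$.
\item If $\cI\subseteq\Prk(U)$ is open dense, then there are $k<\omega$ and a
condition $T'\subseteq T$ with the same stem as $T$ such that $T'_t\in\cI$
for every $t\in(T')^\uparrow$ of length at least $k$.
\item $\Prk(U)$ satisfies the $(\lambda^{<\kappa})^+$--chain condition and
forces that $\kappa$ is a cardinal.
\end{enumerate}
\end{theorem}

{\em In the rest of this subsection we fix:}
\begin{itemize}
\item a measure $U$ on $\pkl$ and a complete Boolean algebra $\bbB$, and
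\item a condition $T^*\in\Prk(U)$ and a $\Prk(U)$--name $\dot H$ such that
\[T^*\forces\mbox{`` $\dot H$ is a $\bV$--generic ultrafilter on $\bbB$ ''.}\]
\end{itemize}
As is customary in the study of subforcings of Prikry forcings (compare
\cite{BGH}), we record what can be forced about $\dot H$ without lengthening
a stem. For $t\in(T^*)^\uparrow$ let
\[D_t=\{b\in\bbB:\mbox{ some condition $T\subseteq T^*$ with stem $t$ forces
}b\in\dot H\}.\]

\begin{lemma}
\label{nodes}
Let $t\in(T^*)^\uparrow$.
\begin{enumerate}
\item $D_t$ is a $\kappa$--complete ultrafilter on $\bbB$.
\item If a condition $T\subseteq T^*$ forces $b\in\dot H$, then $b\in D_s$
for all $s\in T^\uparrow$.
\item If $U$ is normal and $b_\gamma\in D_t$ for $\gamma<\lambda$, then
$\prod_{\gamma\in x}b_\gamma\in D_{t\conc x}$ for $U$--almost all $x$.
\end{enumerate}
\end{lemma}

\begin{proof}
Clause (1) follows from \ref{facts}(1,2), since a generic ultrafilter is
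closed under products of its subsets lying in $\bV$. In (2), the condition
$T_s$ is a witness. For (3), note that by (2) each set
$\{x\in\suc_{T^*}(t):b_\gamma\in D_{t\conc x}\}$ belongs to $U$. Take the
diagonal intersection of these sets and use (1).
\end{proof}

\begin{lemma}
\label{escape}
Suppose that $W_k\subseteq(T^*)^\uparrow$ for $k<\omega$,
$W_0\neq\emptyset$, and
\[\{x:t\conc x\in W_{k+1}\}\in U\quad\mbox{ whenever }t\in W_k.\]
Then for every maximal antichain $A$ of $\bbB$ there are $k<\omega$ and
$t\in W_k$ such that $A\cap D_t\neq\emptyset$.
\end{lemma}

\begin{proof}
Pick $t_0\in W_0$. There is a condition $T\subseteq T^*$ with stem $t_0$ all
of whose nodes $k$ levels above $t_0$ belong to $W_k$. Strengthen $T$ to a
condition deciding which member of $A$ is in $\dot H$, and let $t$ be the
stem of that condition.
\end{proof}

\subsection{The forcings}

\begin{definition}
\label{forcings}
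\
\begin{enumerate}
\item For $p\in\bbP$ and an ordinal $\rho$, consider the following game with
$\rho$ rounds. In round $i$ the player {\em Complete\/} chooses a condition
$p_i$ below $p$ and below all earlier moves, and then {\em Incomplete\/}
chooses $q_i\leq p_i$. Complete wins if she can always move. The forcing
notion $\bbP$ is {\em $({<}\kappa)$--strategically closed\/} if she has a
winning strategy for each $p\in\bbP$ and $\rho<\kappa$. (This is the
definition used in \cite{BG}. It implies $\kappa$--distributivity.)
\item $\Add(\lambda,1)$ is the set ${}^{<\lambda}2$ and
$\Col(\kappa,\lambda)$ is the set ${}^{<\kappa}\lambda$, both ordered by
end-extension.
\item Let $\dot g$ be the $\Col(\kappa,\lambda)$--name for the generic
function from $\kappa$ onto $\lambda$. For $\xi<\lambda$, let $\dot y_\xi$
name the set of the values of $\dot g$ up to and including the first
occurrence of $\xi$.
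\end{enumerate}
\end{definition}

\begin{observation}
\label{order}
The forcing notion $\Col(\kappa,\lambda)$ adds no sequences of ordinals of
length less than $\kappa$. It forces that each $\dot y_\xi$ is a ground model
set of size less than $\kappa$, and that the relation
``$\zeta\in\dot y_\xi$'' is a reflexive linear order of $\lambda$.
\end{observation}

The next lemma is folklore.

\begin{lemma}
\label{cofinality}
Assume that $\lambda$ is regular, $|\bbP|\leq\lambda$, $\rho<\lambda$ and
$p\in\bbP$ forces that $\dot f:\rho\longrightarrow\lambda$ is cofinal. Then
$p$ forces that there is a function from $\rho$ onto $\lambda$.
\end{lemma}

\begin{proof}
For $q\leq p$, let $Y_q$ be the set of ordinals which some extension of $q$
forces into the range of $\dot f$. It is unbounded in $\lambda$, so it has
size $\lambda$. By a recursion of length $\lambda$ choose pairwise distinct
ordinals $\eta(q,\gamma)\in Y_q$ for $q\leq p$ and $\gamma<\lambda$. Let
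$h:\lambda\longrightarrow\lambda$ satisfy $h(\eta(q,\gamma))=\gamma$. By
density, $p$ forces that $h\circ\dot f$ is onto $\lambda$.
\end{proof}

\section{Tameness without diamonds}
In this section and the next one we work in the following Context. It
includes no assumption on $2^{<\lambda}$.

\begin{context}
\label{context}
The cardinal $\lambda$ is regular, $\bbP$ is a forcing notion of size at most
$\lambda$, and $\bbB=\RO(\bbP)$.
\end{context}

\begin{definition}
Let $F$ be a filter on $\bbB$.
\begin{enumerate}
\item $F$ is {\em $\lambda$--indecomposable\/} if for every maximal antichain
$A$ of $\bbB$ there is $A'\subseteq A$ such that $|A'|<\lambda$ and
$\sum A'\in F$.
\item $F$ is {\em narrow\/} if it is $\kappa$--complete and
$\lambda$--indecomposable.
\item $F$ {\em bounds\/} a $\lambda$--name $\tau$ if $\bv{\tau<\gamma}\in F$
for some $\gamma<\lambda$.
\end{enumerate}
\end{definition}

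The first of these notions is the classical indecomposability of
ultrafilters, read in $\bbB$. As $\lambda$ is regular and antichains of $\bbB$
have size at most $\lambda$, we have the following.

\begin{observation}
\label{bounds}
A filter on $\bbB$ is $\lambda$--indecomposable if and only if it bounds
every $\lambda$--name.
\end{observation}

A narrow filter cuts each maximal antichain down to a small piece, and if
$2^{<\lambda}=\lambda$ then there are only $\lambda$ such pieces. In the game
below, Generic must also get inside the pieces, and she may take finitely many
rounds for each of them.

\begin{definition}
\label{game}
The game $\Game_{\kappa,\lambda}(\bbP)$ between {\em Generic\/} and {\em
Antigeneric\/} has $\omega$ rounds. In round $n$:
\begin{enumerate}
\item[(a)] Antigeneric chooses a nonzero $b_n\in\bbB$ and a family $\cA_n$ of
fewer than $\kappa$ maximal antichains of $\bbB$, where for $n>0$ he must have
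$b_n\in F_{n-1}$ and $b_n\leq b_{n-1}$;
\item[(b)] Generic answers with a narrow filter $F_n$ on $\bbB$ such that
$b_n\in F_n$.
\end{enumerate}
Generic wins if she can always answer and
\begin{enumerate}
\item[$(\circledast)$] for every $n<\omega$ and $A\in\cA_n$ there is
$m\geq n$ with $A\cap F_m\neq\emptyset$.
\end{enumerate}
We say that $\bbP$ is {\em tame\/} if Generic has a winning strategy.
\end{definition}

\begin{proposition}
\label{distr}
If $\bbP$ is tame, then every condition belongs to a narrow filter. If $\bbP$
is $\kappa$--distributive, then the converse holds too.
\end{proposition}

\begin{proof}
For the first assertion look at round $0$. For the second, in round $n$
Generic finds a condition $p\leq b_n$ lying below a member of each
$A\in\cA_n$, and she plays a narrow filter containing $p$.
\end{proof}

In the next proof we meet dense sets inside sufficiently closed initial
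segments of $\bbP$. This idea comes from a construction of Woodin presented in
\cite[Proposition 3.1]{BG}, where a diamond sequence selects one dense subset
of each segment. Since we only want a filter, we can use all of them.

\begin{proposition}
\label{strat}
Assume that $|\alpha|^{<\kappa}<\lambda$ for all $\alpha<\lambda$. If $\bbP$
is $({<}\kappa)$--strategically closed, then it is tame.
\end{proposition}

\begin{proof}
By Proposition \ref{distr} it is enough to put a given $p\in\bbP$ into a
narrow filter. For $\rho<\kappa$ let $\st_\rho$ be a winning strategy of
Complete in the game of length $\rho$ below $p$. Write $\bbP$ as the union of
an increasing continuous sequence $\langle P_\alpha:\alpha<\lambda\rangle$ of
sets of size less than $\lambda$. By our assumption there is
$f:\lambda\longrightarrow\lambda$ such that all answers of all the strategies
$\st_\rho$ to positions made of members of $P_\beta$ lie in $P_{f(\beta)}$.
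The set
\[S=\{\alpha<\lambda:\cf(\alpha)=\kappa\mbox{ and }f[\alpha]\subseteq\alpha\}\]
is stationary in $\lambda$. For $\alpha\in S$, fewer than $\kappa$ members of
$P_\alpha$ always lie in a single $P_\beta$ with $\beta<\alpha$, so
\begin{enumerate}
\item[$(*)$] if $\alpha\in S$ and $\rho<\kappa$, then $\st_\rho$ answers
positions made of members of $P_\alpha$ with members of $P_\alpha$.
\end{enumerate}
A {\em task\/} is a pair $(\alpha,E)$ such that $\alpha\in S$,
$E\subseteq P_\alpha$ and every member of $P_\alpha$ has an extension in $E$.

\begin{claim}
If $\rho<\kappa$ and $(\alpha_i,E_i)$ are tasks for $i<\rho$, then
$p\cdot\prod_{i<\rho}\sum E_i\neq 0$.
\end{claim}

\begin{proof}[Proof of the Claim]
After re-enumerating the tasks (which may change $\rho$, but keeps it below
$\kappa$) we may assume that $\langle\alpha_i:i<\rho\rangle$ is
nondecreasing. We describe a play of length $\rho+1$ in which Complete follows
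$\st_{\rho+1}$ and $p_i,q_i\in P_{\alpha_i}$ for $i<\rho$. In round $i<\rho$
all earlier moves are in $P_{\alpha_i}$, so $p_i\in P_{\alpha_i}$ by $(*)$.
Therefore Incomplete can answer with some $q_i\in E_i$. The last move $p_\rho$
of Complete is below $p$ and below every $\sum E_i$.
\end{proof}

Hence $p$ and the sums $\sum E$, for all tasks $(\alpha,E)$, generate a
$\kappa$--complete filter $F$. Let $A$ be a maximal antichain of $\bbB$ and
let $\cI$ be the dense set of conditions lying below a member of $A$. For club
many $\alpha<\lambda$ every member of $P_\alpha$ has an extension in
$\cI\cap P_\alpha$. Taking such an $\alpha$ in $S$ we get a task, so
$\sum(\cI\cap P_\alpha)\in F$. This sum is below the sum of at most
$|P_\alpha|<\lambda$ members of $A$. Thus $F$ is narrow.
\end{proof}

We turn to two obstructions to tameness. The first one is of the kind behind
Theorem \ref{BGthm}(2), where the forcing shoots a club.

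\begin{proposition}
\label{stat}
If $\bbP$ is tame, then it preserves every stationary subset of
$\{\delta<\lambda:\omega\leq\cf(\delta)<\kappa\}$.
\end{proposition}

\begin{proof}
Let $S$ be such a set, let $\dot C$ be a name for a club of $\lambda$ and let
$p\in\bbP$. Take a narrow filter $F$ containing $p$. For $\alpha<\lambda$
choose $f(\alpha)<\lambda$ such that
$b_\alpha=\bv{\min(\dot C\setminus\alpha)<f(\alpha)}$ is in $F$. Let
$\delta\in S$ be closed under $f$ and let $u\subseteq\delta$ be cofinal,
$|u|<\kappa$. Then $p\cdot\prod_{\alpha\in u}b_\alpha$ belongs to $F$, so it is
nonzero, and it forces $\delta\in\dot C$.
\end{proof}

The second one shows that the assumption on $\lambda$ in Proposition
\ref{strat} cannot be omitted. Note that $\Col(\kappa,\lambda)$ has size
$\lambda$ by \ref{solovay}(1).

\begin{proposition}
\label{succsing}
If $\lambda=\mu^+$ and $\cf(\mu)<\kappa$, then there is no narrow filter on
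$\RO(\Col(\kappa,\lambda))$.
\end{proposition}

\begin{proof}
Note that $\kappa<\mu$. Suppose that $F$ is narrow, and let $\xi<\lambda$.
Applying indecomposability to the antichain of the possible values of
$\dot y_\xi$, we get a family $\cY\subseteq\pkl$ of size at most $\mu$ with
$\bv{\dot y_\xi\in\cY}\in F$. Write $\cY=\bigcup_{i<\cf(\mu)}\cY_i$ with
$|\cY_i|<\mu$. Since $F$ is $\kappa$--complete, for some $i$ we have
$\bv{\dot y_\xi\notin\cY_i}\notin F$. Put $b_\xi=\bv{\dot y_\xi\in\cY_i}$ and
$Y_\xi=\bigcup\cY_i$. Then
\[-b_\xi\notin F,\qquad |Y_\xi|<\mu\quad\mbox{ and }\quad
b_\xi\leq\bv{\dot y_\xi\subseteq Y_\xi}.\]
There is an infinite cardinal $\nu<\mu$ such that $|Y_\xi|\leq\nu$ for
$\lambda$ many $\xi$. As $\nu^+<\lambda$, Hajnal's free set theorem
\cite{Ha61} gives a set $J\subseteq\lambda$ of size $\lambda$ such that
$\zeta\notin Y_\xi$ for all distinct $\zeta,\xi\in J$. It is forced that
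$\zeta\in\dot y_\xi$ or $\xi\in\dot y_\zeta$, so the nonzero elements $b_\xi$,
$\xi\in J$, are pairwise disjoint. Extend them to a maximal antichain $A$ and
take $A'\subseteq A$ with $|A'|<\lambda$ and $\sum A'\in F$. For some
$\xi\in J$ we have $b_\xi\notin A'$. Then $-b_\xi\geq\sum A'$, so
$-b_\xi\in F$, a contradiction.
\end{proof}

\section{The absorption theorem}
We now prove the main result. The harder direction is to find narrow filters
on a subforcing of $\Prk(U)$. We do not show that any of the ultrafilters
$D_t$ is narrow. Instead we find fewer than $\lambda$ of them which between
them bound all $\lambda$--names, and we take a limit.

\begin{lemma}
\label{key}
Assume Context \ref{context} and suppose that
\begin{enumerate}
\item[(i)] $\bbP$ forces that every function from an ordinal below $\kappa$
into $\lambda$ is bounded,
\item[(ii)] $U$ is a normal measure on $\pkl$ and $T^*\in\Prk(U)$ forces that
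$\dot H$ is a $\bV$--generic ultrafilter on $\bbB$.
\end{enumerate}
Let the ultrafilters $D_t$ be defined from $T^*$ and $\dot H$. Then for every
condition $T\subseteq T^*$ there are a nonempty set
$Z\subseteq\{t\in T:\stem(T)\vtl t\}$ and a narrow filter $F$ on $\bbB$ such
that
\[\bigcap_{t\in Z}D_t\ \subseteq\ F\ \subseteq\ \bigcup_{t\in Z}D_t.\]
\end{lemma}

\begin{proof}
By \ref{solovay}(2) we may shrink $T$, keeping its stem, so that the function
$\sup$ is one-to-one on the sets which occur in nodes of $T$ after the stem.
Let $N=\{t\in T:\stem(T)\vtl t\}$. For $t\in N$ let $\delta(t)$ be the
supremum of the last term of $t$, and for $\beta<\lambda$ let
\[Z_\beta=\{t\in N:\delta(t)\leq\beta\}.\]
The terms of a node increase under inclusion, so a node in $Z_\beta$ is
determined by a finite sequence of ordinals $\leq\beta$. Hence
$|Z_\beta|<\lambda$.

\begin{claim}
\label{few}
There is $\beta<\lambda$ such that every $\lambda$--name is bounded by $D_t$
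for some $t\in Z_\beta$.
\end{claim}

\begin{proof}[Proof of the Claim]
Suppose not. For each $\beta<\lambda$ fix a $\lambda$--name $\tau_\beta$ which
is bounded by no $D_t$ with $t\in Z_\beta$. We will need two facts.
\begin{enumerate}
\item[$(\boxplus)_1$] If $t\in N$ and $D_t$ does not bound a $\lambda$--name
$\sigma$, then for $U$--almost all $x$ we have $t\conc x\in N$ and
$\bv{\sigma\geq\delta(t\conc x)}\in D_{t\conc x}$.
\end{enumerate}
[Why? As $D_t$ is an ultrafilter, $\bv{\sigma\geq\gamma}\in D_t$ for all
$\gamma<\lambda$. Apply Lemma \ref{nodes}(3).]
\begin{enumerate}
\item[$(\boxplus)_2$] For every $\lambda$--name $\sigma$ there is a
$\lambda$--name $\sigma'$ such that whenever $t\in N$ and
$\bv{\sigma\geq\delta(t)}\in D_t$, the ultrafilter $D_t$ does not bound
$\sigma'$.
\end{enumerate}
[Why? All the sets $Z_\beta$ have size less than $\lambda$, so there is a club
$C\subseteq\lambda$ with the following property: if $\gamma\in C$, $t\in N$,
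$\delta(t)<\gamma$ and $D_t$ bounds $\sigma$, then
$\bv{\sigma<\gamma}\in D_t$. Let $c(\alpha)=\min(C\setminus(\alpha+1))$ and
let $\sigma'$ be a name such that, for each $\alpha<\lambda$,
\[\bv{\sigma=\alpha}\leq\bv{\sigma'=\max(\alpha,\tau_{c(\alpha)})}.\]
Suppose $t\in N$ and $\bv{\sigma\geq\delta(t)}\in D_t$. If $D_t$ does not
bound $\sigma$, then it does not bound $\sigma'$ either. If it does bound
$\sigma$, put $\gamma=c(\delta(t))$. Then
$\bv{\delta(t)\leq\sigma<\gamma}\in D_t$. The function $c$ has the constant
value $\gamma$ on the interval $[\delta(t),\gamma)$, so
$\bv{\sigma'\geq\tau_\gamma}\in D_t$. Since $t\in Z_\gamma$, the ultrafilter
$D_t$ does not bound $\tau_\gamma$, and so it does not bound $\sigma'$.]

Pick $t_0\in N$, put $\sigma_0=\tau_{\delta(t_0)}$, and let
$\sigma_{k+1}=(\sigma_k)'$ be given by $(\boxplus)_2$. Let
\[W_k=\{t\in N:D_t\mbox{ does not bound }\sigma_k\}.\]
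Then $t_0\in W_0$, and by $(\boxplus)_1+(\boxplus)_2$ the sets $W_k$ satisfy
the assumptions of Lemma \ref{escape}. By (i) there is a $\lambda$--name
$\sigma^*$ for $\sup_{k<\omega}\sigma_k$. Apply Lemma \ref{escape} to the
antichain of the possible values of $\sigma^*$. We get $k<\omega$, $t\in W_k$
and $\gamma<\lambda$ with $\bv{\sigma^*=\gamma}\in D_t$. So $D_t$ bounds
$\sigma_k$, contradicting $t\in W_k$.
\end{proof}

Let $Z=Z_\beta$ for $\beta$ as in Claim \ref{few}. For a $\lambda$--name
$\tau$ let
\[Z(\tau)=\{t\in Z:D_t\mbox{ bounds }\tau\}.\]
All these sets are nonempty. If $\tau_i$ (for $i<\rho<\kappa$) are
$\lambda$--names, then by (i) their supremum is denoted by a $\lambda$--name
$\tau$, and $Z(\tau)\subseteq\bigcap_{i<\rho}Z(\tau_i)$. Consequently
\[F=\{b\in\bbB:\mbox{ for some $\lambda$--name $\tau$, }\ b\in D_t
\mbox{ for all }t\in Z(\tau)\}\]
is a $\kappa$--complete filter, and it satisfies the two required inclusions.
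Finally, given $\tau$, we use $|Z|<\lambda$ to find one $\gamma<\lambda$ such
that $\bv{\tau<\gamma}\in D_t$ for all $t\in Z(\tau)$. Then
$\bv{\tau<\gamma}\in F$. By Observation \ref{bounds}, the filter $F$ is
narrow.
\end{proof}

\begin{theorem}
\label{absorb}
Assume Context \ref{context} and let $U$ be a measure on $\pkl$.
\begin{enumerate}
\item Suppose that $U$ is normal and that for every $p\in\bbP$ some condition
in $\Prk(U)$ forces that there is a $\bV$--generic filter on $\bbP$ containing
$p$. Then $\bbP$ is tame.
\item If $2^{<\lambda}=\lambda$ and $\bbP$ is tame, then $U$ absorbs $\bbP$.
\end{enumerate}
\end{theorem}

\begin{proof}
(1)\quad First, assumption (i) of Lemma \ref{key} holds. Otherwise, by Lemma
\ref{cofinality}, some $p\in\bbP$ would force that $\kappa$ is not a cardinal.
Then $\kappa$ would be collapsed in some extension by $\Prk(U)$, contrary to
\ref{facts}(4).

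We describe a strategy for Generic in $\Game_{\kappa,\lambda}(\bbP)$. On
seeing $b_0$ she fixes $T^*\in\Prk(U)$ and a name $\dot H$ such that $T^*$
forces that $\dot H$ is a $\bV$--generic ultrafilter on $\bbB$ containing
$b_0$. This determines the ultrafilters $D_t$. Besides her moves $F_n$ she
builds conditions $T^n,R^n\in\Prk(U)$ and sets $Z^n$ such that $T^0=T^*$ and:
\begin{enumerate}
\item[$(\boxtimes)_1$] $T^n\forces b_n\in\dot H$.
\item[$(\boxtimes)_2$] $R^n\subseteq T^n$ has the same stem as $T^n$, and for
every $A\in\cA_n$ there is $k<\omega$ such that for each
$t\in(R^n)^\uparrow$ of length at least $k$, the condition $R^n_t$ decides
which member of $A$ is in $\dot H$.
\item[$(\boxtimes)_3$] $Z^n$ and $F_n$ are as in the conclusion of Lemma
\ref{key} for the condition $R^n$.
\item[$(\boxtimes)_4$] $T^{n+1}\subseteq R^n$ and $\stem(T^{n+1})\in Z^n$.
\end{enumerate}
Given $T^n$ and $\cA_n$, she gets $R^n$ from \ref{facts}(3,1), and then
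$Z^n,F_n$ from Lemma \ref{key}. By $(\boxtimes)_1$ and Lemma \ref{nodes}(2) we
have $b_n\in\bigcap_{t\in Z^n}D_t\subseteq F_n$, so $F_n$ is a legal move.
When Antigeneric plays $b_{n+1}\in F_n$, there is $t\in Z^n$ with
$b_{n+1}\in D_t$. Generic intersects $R^n_t$ with a condition which has stem
$t$ and forces $b_{n+1}\in\dot H$. This gives $T^{n+1}$.

To verify $(\circledast)$, let $A\in\cA_n$ and let $k$ be as in
$(\boxtimes)_2$. The stems of the conditions $T^m$ are strictly increasing, so
for some $m>n$ the node $t=\stem(T^m)$ has length at least $k$. Then
$T^m\subseteq R^n_t$, so $T^m\forces a\in\dot H$ for some $a\in A$. By Lemma
\ref{nodes}(2) we get $a\in\bigcap_{s\in Z^m}D_s\subseteq F_m$.
\medskip

\noindent(2)\quad Let $\st$ be a winning strategy of Generic and let $\pi$ map
$\pkl$ onto $\bbP$. Since $\lambda^{<\lambda}=\lambda$, we may list as
$\langle A_\xi:\xi<\lambda\rangle$ (with repetitions allowed) all nonempty
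antichains of $\bbP$ of size less than $\lambda$. Put
\[a_\xi=\sum A_\xi\quad\mbox{ and }\quad
A^*_\xi=(A_\xi\cup\{-a_\xi\})\setminus\{0\},\]
so that $A^*_\xi$ is a maximal antichain of $\bbB$. With a $\prec$--increasing
sequence $x_0,x_1,\ldots$ we associate the play in which Generic follows $\st$
and Antigeneric plays
\[\cA_n=\{A^*_\xi:\xi\in x_n\},\qquad b_0=\pi(x_0),\]
\[b_{n+1}=b_n\cdot\prod\{a_\xi:\xi\in x_{n+1}\mbox{ and }a_\xi\in F_n\}.\]
His moves are legal because $F_n$ is $\kappa$--complete and contains $b_n$.
The element $b_n$ depends only on $t=\langle x_0,\ldots,x_n\rangle$, and we
denote it by $b^t$. The function $t\mapsto b^t$ belongs to $\bV$, and
$s\trianglelefteq t$ implies $b^t\leq b^s$. Let $\dot H$ be the
$\Prk(U)$--name for the filter on $\bbB$ generated by the elements $b^t$,
where $t$ runs over the nonempty stems of conditions in the generic filter.

\begin{claim}
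It is forced that $\dot H$ meets every maximal antichain of $\bbP$ from
$\bV$.
\end{claim}

\begin{proof}[Proof of the Claim]
We work in $\bV$. Let $A$ be a maximal antichain of $\bbP$ and let
$T\in\Prk(U)$. We may assume that the stem of $T$ is nonempty, say
$\stem(T)=\langle x_0,\ldots,x_n\rangle$. This stem determines the filter
$F_n$, and as $F_n$ is narrow, there is $\xi<\lambda$ with $A_\xi\subseteq A$
and $a_\xi\in F_n$. Since $U$ is fine, we can continue the stem to an infinite
branch $\langle x_i:i<\omega\rangle$ through $T$ with $\xi\in x_{n+1}$.

In the associated play $b_{n+1}\leq a_\xi$ and $A^*_\xi\in\cA_{n+1}$. Generic
wins this play, so there are $m>n$ and $a\in A^*_\xi\cap F_m$. We have
$b_m\in F_m$ and $b_m\leq a_\xi$, so $a\neq-a_\xi$. Thus $a\in A_\xi\subseteq
A$. Let $\zeta<\lambda$ be such that $A_\zeta=\{a\}$. Using fineness again,
pick $x$ with $\zeta\in x$ and $t=\langle x_0,\ldots,x_m,x\rangle\in T$. As
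$a_\zeta=a\in F_m$, we get $b^t\leq a$. Hence $T_t\forces a\in\dot H$.
\end{proof}

So $\dot H$ is forced to be a $\bV$--generic ultrafilter on $\bbB$. Therefore
the map which sends $b\in\bbB$ to the Boolean value of ``$b\in\dot H$'' in
$\RO(\Prk(U))$ is a complete homomorphism. If $b\neq0$, then $\pi(x)\leq b$
for some $x\in\pkl$, and any condition with stem $\langle x\rangle$ forces
$b\in\dot H$. Thus the homomorphism is one-to-one.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
The implications (a)$\Rightarrow$(c) and (c)$\Rightarrow$(b) follow from the
two parts of Theorem \ref{absorb}. We have (b)$\Rightarrow$(a) because there
is a normal measure on $\pkl$. The statement about (d) is Proposition
\ref{distr}.
\end{proof}

\section{Cohen sets and collapses}
We no longer assume Context \ref{context}.

\begin{theorem}
\label{closed}
Assume that $\lambda$ is regular, $2^{<\lambda}=\lambda$, and $\lambda$ is not
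the successor of a cardinal of cofinality below $\kappa$. Then every measure
on $\pkl$ absorbs every $({<}\kappa)$--strategically closed forcing notion of
size at most $\lambda$. In particular, it absorbs $\Add(\lambda,1)$ and
$\Col(\kappa,\lambda)$.
\end{theorem}

\begin{proof}
By Proposition \ref{strat} and Theorem \ref{absorb}(2), we only need to check
that $|\alpha|^{<\kappa}<\lambda$ for $\alpha<\lambda$. If $\lambda$ is a
limit cardinal or the successor of a regular cardinal, this is immediate from
\ref{solovay}(1). Otherwise $\lambda=\mu^+$ where $\kappa\leq\cf(\mu)<\mu$.
Then every sequence in ${}^{<\kappa}\mu$ is bounded in $\mu$, so
\ref{solovay}(1) gives $\mu^{<\kappa}=\mu$.
\end{proof}

\begin{corollary}
Let $U$ be any measure on $P_\kappa(\kappa^+)$. Then $U$ absorbs
$\Add(\kappa^+,1)$ if and only if $2^\kappa=\kappa^+$. In that case $U$
absorbs all $\kappa$--closed forcing notions of size at most $\kappa^+$.
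\end{corollary}

\begin{proof}
If $2^\kappa=\kappa^+$, apply Theorem \ref{closed}. The converse is the
argument of \cite[Remark 3.5]{BG}: if $2^\kappa>\kappa^+$ then
$\Add(\kappa^+,1)$ collapses $\kappa^{++}$, while $\Prk(U)$ satisfies the
$\kappa^{++}$--chain condition.
\end{proof}

Thus \cite[Question 3.6]{BG} has a negative answer, and \cite[Question
3.4]{BG} has a positive answer under the hypothesis $2^\kappa=\kappa^+$.

It remains to see that for $\Col(\kappa,\lambda)$ the restrictions on the
kind of cardinal in Theorem \ref{closed} are necessary.

\begin{theorem}
\label{nocol}
Let $U$ be a normal measure on $\pkl$. Assume that either
\begin{enumerate}
\item[(a)] $\lambda=\mu^+$ and $\cf(\mu)<\kappa$, or
\item[(b)] $\kappa\leq\cf(\lambda)<\lambda$.
\end{enumerate}
Then $\Prk(U)$ forces that there is no $\bV$--generic filter on
$\Col(\kappa,\lambda)$.
\end{theorem}

\begin{proof}
Let $\bbB=\RO(\Col(\kappa,\lambda))$. Suppose that $T^*\in\Prk(U)$ forces that
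$\dot H$ is a $\bV$--generic ultrafilter on $\bbB$, and let $D_t$ be the
corresponding ultrafilters.
\medskip

\noindent(a)\quad By Observation \ref{order}, the assumptions of Lemma
\ref{key} hold. So there is a narrow filter on $\bbB$, contradicting
Proposition \ref{succsing}.
\medskip

\noindent(b)\quad Let $\theta=\cf(\lambda)$ and let
$\langle\lambda_i:i<\theta\rangle$ be an increasing sequence of regular
cardinals above $\theta$ with limit $\lambda$. By normality, $U$ contains the
set $X$ of all nonempty $x\in\pkl$ such that every $\xi\in x$ is below
$\lambda_i$ for some $i\in x\cap\theta$. Let $N$ be the set of those
$t\in T^*$ which properly extend the stem and whose terms after the stem all
belong to $X$. For $t\in N$ with last term $x$ put
$\delta(t)=\sup(x\cap\theta)<\theta$. For $\beta<\theta$ let
\[Z_\beta=\{t\in N:\delta(t)=\beta\}.\]
All terms of a node in $Z_\beta$ are subsets of $\lambda_\beta$, so
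$|Z_\beta|\leq\lambda_\beta$ by \ref{solovay}(1).

Call a $\bbB$--name {\em small\/} if it is forced to denote a subset of
$\theta$ of size less than $\kappa$. By Observation \ref{order} such a subset
lies in $\bV$, so it is bounded in $\theta$.

\begin{claim}
\label{cover}
For every $\beta<\theta$ there is a small name $\dot z_\beta$ such that
$\bv{\gamma\in\dot z_\beta}\in D_t$ for all $t\in Z_\beta$ and all
$\gamma<\theta$.
\end{claim}

\begin{proof}[Proof of the Claim]
Let $\nu=\lambda_\beta$. For $t\in Z_\beta$ and $\zeta,\xi<\lambda$ write
$\zeta\leq_t\xi$ if $\bv{\zeta\in\dot y_\xi}\in D_t$. Since $D_t$ is an
ultrafilter, Observation \ref{order} shows that $\leq_t$ is a linear order of
$\lambda$.

In any linear order, at most $\nu$ points have fewer than $\nu$ predecessors.
[Why? Otherwise choose $\nu$ such points. Together with their predecessors
they form a set of size $\nu$. Some further point with fewer than $\nu$
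predecessors lies outside this set. But that point is above all the $\nu$
chosen ones.]

As $|Z_\beta|\leq\nu<\lambda$, there is therefore one $\xi<\lambda$ such that
for every $t\in Z_\beta$ the set $Y_t=\{\zeta:\zeta\leq_t\xi\}$ has size at
least $\nu$. Since $|Z_\beta\times\theta|\leq\nu$, we may choose pairwise
distinct ordinals $\zeta(t,\gamma)\in Y_t$ for $t\in Z_\beta$ and
$\gamma<\theta$. Let $h:\lambda\longrightarrow\theta$ satisfy
$h(\zeta(t,\gamma))=\gamma$, and let $\dot z_\beta$ name the image
$h[\dot y_\xi]$.
\end{proof}

For a set $w$ of ordinals, let $\cl(w)$ be the set of suprema of nonempty
subsets of $w$. It has the same size as $w$. Pick $t_0\in N$, and choose names
$\dot w_k$ so that it is forced that
\[\dot w_0=\dot z_{\delta(t_0)}\quad\mbox{ and }\quad
\dot w_{k+1}=\bigcup\{\dot z_\beta:\beta\in\cl(\dot w_k)\}.\]
The collapse keeps $\kappa$ regular, so all $\dot w_k$ are small, and so is a
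name $\dot w$ for their union. Let
\[W_k=\{t\in N:\bv{\gamma\in\dot w_k}\in D_t\mbox{ for all }\gamma<\theta\}.\]
Then $t_0\in W_0$. Suppose $t\in W_k$. By Lemma \ref{nodes}(3), for
$U$--almost all $x$ the node $s=t\conc x$ is in $N$ and
$\bv{x\cap\theta\subseteq\dot w_k}\in D_s$. For such $s$, the ultrafilter
$D_s$ contains $\bv{\delta(s)\in\cl(\dot w_k)}$, and hence it contains
$\bv{\dot z_{\delta(s)}\subseteq\dot w_{k+1}}$. By Claim \ref{cover} we get
$s\in W_{k+1}$.

Now apply Lemma \ref{escape} to the antichain of the possible values of
$\sup(\dot w)$. It gives $k<\omega$, $t\in W_k$ and $\gamma<\theta$ such that
$\bv{\sup(\dot w)=\gamma}\in D_t$. But $t\in W_k$ implies
$\bv{\gamma+1\in\dot w}\in D_t$, a contradiction.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BGH}
T.~Benhamou, M.~Gitik and Y.~Hayut,
{\em The variety of projection of a tree-Prikry forcing},
arXiv:2109.09069.

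\bibitem{BG}
T.~Benhamou and G.~Goldberg,
{\em On Cohen generic sets in supercompact Prikry extensions},
preprint, 2026, arXiv:2611.30821.

\bibitem{BTW}
T.~Benhamou, S.~Thei and B.-Z.~Weltsch,
{\em On the intermediate models of strongly compact Prikry forcing},
preprint, 2026, arXiv:2605.09161.

\bibitem{Gi10}
M.~Gitik,
{\em Prikry-type forcings},
in: Handbook of Set Theory, Springer, 2010, 1351--1447.

\bibitem{Gi20}
M.~Gitik,
{\em On $\kappa$-compact cardinals},
Israel J. Math. 237 (2020), 457--483.

\bibitem{GKK}
M.~Gitik, V.~Kanovei and P.~Koepke,
{\em Intermediate models of Prikry generic extensions},
preprint, 2010.

\bibitem{Ha61}
A.~Hajnal,
{\em Proof of a conjecture of S.~Ruziewicz},
Fund. Math. 50 (1961), 123--128.

\bibitem{Ma77}
M.~Magidor,
{\em On the singular cardinals problem I},
Israel J. Math. 28 (1977), 1--31.

\bibitem{So74}
R.~M.~Solovay,
{\em Strongly compact cardinals and the GCH},
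in: Proceedings of the Tarski Symposium, Proc. Sympos. Pure Math. 25,
Amer. Math. Soc., 1974, 365--372.

\end{thebibliography}

\end{document}
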